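# On greedy bases and decompositions of Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the Hardy space $H_1(\mathbf T^n)$ of the polydisc has a greedy basis, and whether it is primary. We show that both answers are positive for every $n$. This was known for $n=1$ and for $n\le 2$, respectively. The spaces $BMO(\mathbf T^n)$ and $H_1(\mathbf T^n,\ell_2)$ are also shown to be primary. In contrast with the scalar case, $H_1(\mathbf T^n,\ell_2)$ never has a greedy basis.

## 1. Introduction

Function spaces in several variables come with bases of tensor products, and these usually behave worse than their factors. Sometimes the defect lies in the basis and sometimes in the space. For example, the Haar system is a greedy basis of $L_p[0,1]$ for $1<p<\infty$ [20]: keeping the $m$ largest terms of an expansion gives, up to a constant, the best $m$-term approximation. Its tensor powers are not greedy when $p\ne2$ (see [22]). Nevertheless $H_p(\mathbf T^n)$ is isomorphic to $L_p[0,1]$, and so has some other greedy basis. For $0<p<1$ the space $H_p(\mathbf T)$ has a greedy basis, but Albiac, Ansorena and Bello [1] proved that $H_p(\mathbf T^n)$, $n\geq2$, does not even have an almost greedy one.

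This leaves $p=1$. The tensor basis is again not greedy [22]. No reduction to one variable is possible, since the spaces $H_1(\mathbf T^n)$ are mutually nonisomorphic by the work of Bourgain [3], [4]. As far as we know, the existence of a greedy basis has remained undecided for every $n\ge2$ (see [2] for a survey of such existence problems). Our first result (Theorem 2.5) is that $H_1(\mathbf T^n)$ always has one. Thus, for $0<p<\infty$, the space $H_p(\mathbf T^n)$ has a greedy basis exactly when $n=1$ or $p\ge1$.

The same construction applies to a second problem. A Banach space $X$ is *primary* if, whenever $X=Y\oplus Z$, one of the summands is isomorphic to $X$. Müller proved that $H_1$ and $BMO$ are primary in one variable [18], and that $H_1$ is primary in two variables [19]. Lechner and Müller [15] treated $BMO$ in two variables. We show that $H_1(\mathbf T^n)$ and $BMO(\mathbf T^n)$ are primary for all $n$ (Theorems 3.2 and 3.3).

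The last section concerns $H_1(\mathbf T^n,\ell_2)$. This space is also primary, but it has no greedy basis. For $n=1$ both conclusions apply to the tent space $T^1$ of Coifman, Meyer and Stein [7].

## 2. Subsystems of the Haar basis

We refer to [16] for standard facts about Banach spaces. Operators are bounded and linear. The arguments work over either scalar field. We write $X\sim Y$ if $X$ and $Y$ are isomorphic, and $X\prec Y$ if $X$ is isomorphic to a complemented subspace of $Y$. Pełczyński's decomposition method will be used in this form: if $Z\sim\ell_1(Z)$ or $Z\sim\ell_\infty(Z)$, and $Y\prec Z\prec Y$, then $Y\sim Z$.

A seminormalized basis $(x_j)$ is *greedy* if there is a constant $c$ such that $\|x-G_mx\|\le c\|x-y\|$ whenever $G_mx$ is a sum of $m$ terms of $x$ with the largest coefficients in modulus, and $y$ is a combination of $m$ basis vectors. By a theorem of Konyagin and Temlyakov [11], this holds if and only if the basis is unconditional and *democratic*. The latter means that the norms $\|\sum_{j\in A}x_j\|$ are uniformly comparable for finite sets $A$ of equal cardinality.

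Fix $n\geq1$ and let $\Omega=(\{-1,1\}^{\mathbf N})^n$ with the product probability. Its points are written $t=(t_{ij})$, where $1\le i\le n$ and $j\ge1$. A *shape* is an element $k$ of $\mathbf N_0^n$, and $|k|=k_1+\dots+k_n$. Let $\mathcal F_k$ be the algebra generated by the $t_{ij}$ with $j\le k_i$. Its atoms are the *rectangles* of shape $k$, and each has measure $|R|=2^{-|k|}$.

For $\Gamma\subset\mathbf N_0^n\times\mathbf N$, let $H(\Gamma)$ be the space of families $f=(f_{k,\nu})_{(k,\nu)\in\Gamma}$ such that $f_{k,\nu}$ is $\mathcal F_k$-measurable and
$$\|f\|=\int_\Omega Sf<\infty,\qquad Sf=\Big(\sum|f_{k,\nu}|^2\Big)^{1/2}.$$
If $R$ has shape $k$, let $e_{R,\nu}$ be the family whose only nonzero term is $|R|^{-1}\chi_R$, in position $(k,\nu)$. These vectors form a normalized 1-unconditional basis, with coefficient functionals $e^*_{R,\nu}(f)=\int_Rf_{k,\nu}$. The coordinate projection onto $H(\Gamma)$ is denoted by $P_\Gamma$.

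We identify a set $\Lambda$ of shapes with $\Lambda\times\{1\}$ and then omit $\nu$. Put
$$H=H(\mathbf N_0^n),\qquad H(\ell_2)=H(\mathbf N_0^n\times\mathbf N).$$
Then $H$ is the $n$-parameter dyadic Hardy space, and $(e_R)$ is its normalized Haar basis. It is known that $H\sim H_1(\mathbf T^n)$ (Maurey [17]; see also [4] and Section 3 of [10]).

Khintchine's inequality in Hilbert space, applied at each point of $\Omega$, gives
$$\mathbf E\Big\|\sum_j\varepsilon_jf^j\Big\|\le\int\Big(\sum_j(Sf^j)^2\Big)^{1/2}\le2\,\mathbf E\Big\|\sum_j\varepsilon_jf^j\Big\|\tag{2.1}$$
for finitely many $f^j\in H(\Gamma)$ and independent random signs $\varepsilon_j$. Hence these spaces have cotype two, and operators between them extend coordinatewise to their $\ell_2$-valued versions. In the same way $H(\ell_2)\sim H_1(\mathbf T^n,\ell_2)$.

**Lemma 2.1.** *Let $X$ be $H$ or $H(\ell_2)$. Then $X\sim\ell_1(X)$. Consequently $Y\prec X\prec Y$ implies $Y\sim X$.*

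*Proof.* The sets $\Omega_m=\{t_{11}=\dots=t_{1,m-1}=1,\ t_{1m}=-1\}$ are disjoint. The basis vectors whose rectangles lie in $\Omega_m$ span an isometric copy of $X$, and together these copies span a complemented $\ell_1$-sum. Thus $X\prec\ell_1(X)\prec X$, and the decomposition method applies. ∎

*Remark.* Some authors admit constant factors in the tensor Haar system. This adds finitely many summands isomorphic to complemented subspaces of $X$, so by the lemma it does not change the isomorphic type.

We shall use block bases of the kind introduced by Gamlen and Gaudet [8]. Let $\sigma_1,\dots,\sigma_n$ be strictly increasing maps of $\mathbf N_0$ into itself with $\sigma_i(0)=0$. For $j\ge1$, let $\theta_{ij}$ be a $\pm1$-valued function of $t_{i1},\dots,t_{i,\sigma_i(j)-1}$. Define $\pi:\Omega\to\Omega$ by
$$\pi(t)_{ij}=\theta_{ij}(t)\,t_{i,\sigma_i(j)}.$$

**Lemma 2.2.** *Suppose that $l:\Gamma\to\mathbf N_0^n$ is one-to-one and*
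$$\sigma_i(k_i)\le l_i(k,\nu)<\sigma_i(k_i+1)\qquad(1\le i\le n,\ (k,\nu)\in\Gamma).\tag{2.2}$$
*Then $\pi$ preserves measure, and the formulas*
$$(Jf)_{l(k,\nu)}=f_{k,\nu}\circ\pi,\qquad (Qg)_{k,\nu}\circ\pi=\mathbf E(g_{l(k,\nu)}\mid\pi)$$
*define contractions $J:H(\Gamma)\to H(l(\Gamma))$ and $Q:H\to H(\Gamma)$ with $QJ=I$.*

*Proof.* Replace each coordinate $t_{i,\sigma_i(j)}$ by $\pi(t)_{ij}$ and leave the others unchanged. Each new coordinate is the old one multiplied by a sign that depends only on earlier coordinates with the same $i$. This change therefore permutes the atoms of every $\mathcal F_k$. So we may assume that all $\theta_{ij}=1$, and then $\pi$ clearly preserves measure.

By the first inequality in (2.2), $f_{k,\nu}\circ\pi$ is $\mathcal F_{l(k,\nu)}$-measurable. Also $S(Jf)=(Sf)\circ\pi$, so $J$ is an isometry.

The operator $\mathbf E(\cdot\mid\pi)$ integrates out all coordinates other than the $t_{i,\sigma_i(j)}$. By the second inequality in (2.2), it takes $g_{l(k,\nu)}$ to a function of those $t_{i,\sigma_i(j)}$ for which $j\le k_i$. Thus $(Qg)_{k,\nu}$ is $\mathcal F_k$-measurable. The same conditional expectation is applied to every term, so
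$$S(Qg)\circ\pi\le\mathbf E(Sg\mid\pi)$$
and $\|Q\|\le1$. The identity $QJ=I$ is immediate. ∎

In the rest of this section we take $\theta_{ij}=1$. Call $\Gamma$ *locally finite* if each shape occurs in it with only finitely many $\nu$. Put
$$W=\{k:k_1\ge\dots\ge k_n\},\qquad C=\{k:k_1>\dots>k_n\ge1\}.$$
The device of splitting a tensor Haar system according to the order of the side lengths goes back to Capon [6].

**Lemma 2.3.** *If $\Gamma$ is locally finite, then $H(\Gamma)\sim H(\Gamma')$ for some locally finite $\Gamma'\subset W\times\mathbf N$. If $\Gamma=\mathbf N_0^n\times\{1\}$, we can take $\Gamma'\subset W\times\{1,\dots,n!\}$.*

*Proof.* List the permutations of the $n$ variables as $\tau_1,\dots,\tau_{n!}$. Let $\Gamma_s$ consist of the $(k,\nu)\in\Gamma$ for which $s$ is the first index with $\tau_sk\in W$. Put
$$\Gamma_s'=\{(\tau_sk,\ n!(\nu-1)+s):(k,\nu)\in\Gamma_s\}.$$
Permuting the variables gives an isometry of $H(\Gamma_s)$ onto $H(\Gamma'_s)$. The sets $\Gamma_s'$ are disjoint; let $\Gamma'$ be their union. Then $H(\Gamma)$ and $H(\Gamma')$ are finite direct sums of isometric spaces. ∎

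**Proposition 2.4.** *(a) If $\Gamma$ is locally finite, there is a set $\Lambda$ of shapes such that $k\mapsto|k|$ is one-to-one on $\Lambda$ and $H(\Gamma)\prec H(\Lambda)$. In particular $H(\Gamma)\prec H$.*

*(b) $H\sim H(C)$.*

*Proof.* (a) By Lemma 2.3 we may assume $\Gamma\subset W\times\mathbf N$. Then for each $j$ only finitely many $(k,\nu)\in\Gamma$ have $k_1=j$.

For $i\ge2$ take $\sigma_i(j)=j$ and $l_i(k,\nu)=k_i$. We define $\sigma_1$ and $l_1$ by induction, starting from $\sigma_1(0)=0$. Given $\sigma_1(j)$, go through the elements of $\Gamma$ with $k_1=j$ one at a time. For each of them choose $l_1(k,\nu)\ge\sigma_1(j)$ so large that $|l(k,\nu)|$ exceeds all previous values of $|l|$. Then choose $\sigma_1(j+1)$ larger than $\sigma_1(j)$ and all the values of $l_1$ chosen so far. Lemma 2.2 gives the conclusion with $\Lambda=l(\Gamma)$.

(b) By Lemma 2.3, $H\sim H(\Gamma')$ with $\Gamma'\subset W\times\{1,\dots,n!\}$. Put $M=n!+n$ and
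$$\sigma_i(j)=Mj,\qquad l_i(k,\nu)=Mk_i+\nu+n-i.$$
Then $l$ is one-to-one, satisfies (2.2), and maps $\Gamma'$ into $C$. Hence $H\prec H(C)\prec H$, and Lemma 2.1 applies. ∎

We can now answer the first question.

**Theorem 2.5.** *For every $n$, the space $H_1(\mathbf T^n)$ has a greedy basis.*

*Proof.* Apply Proposition 2.4(a) to $\Gamma=\mathbf N_0^n\times\{1\}$. We obtain $H\prec H(\Lambda)\prec H$, so $H\sim H(\Lambda)$ by Lemma 2.1. It remains to show that the unconditional basis $(e_R)$ of $H(\Lambda)$ is democratic.

Let $\mathcal A$ be a finite set of rectangles with shapes in $\Lambda$. The members of $\mathcal A$ that contain a given point have different shapes. By the choice of $\Lambda$, their measures are different powers of 2. Therefore
$$\sum_{R\in\mathcal A}\frac{\chi_R}{|R|}\le2\max_{R\in\mathcal A}\frac{\chi_R}{|R|}\le 2\,S\Big(\sum_{R\in\mathcal A}e_R\Big).$$
Integration and the triangle inequality give
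$$\tfrac12\#\mathcal A\le\Big\|\sum_{R\in\mathcal A}e_R\Big\|\le\#\mathcal A.\qquad∎$$

**Corollary 2.6.** *For $0<p<\infty$, the space $H_p(\mathbf T^n)$ has a greedy basis if and only if $n=1$ or $p\ge1$.*

*Proof.* The case $p>1$ was recalled in the Introduction, and $p=1$ is Theorem 2.5. Let $p<1$. The space $H_p(\mathbf T)$ has an unconditional basis [21]. By [1], every normalized unconditional basis of $H_p(\mathbf T)$ is democratic, while no seminormalized unconditional basis of $H_p(\mathbf T^n)$, $n\ge2$, is democratic. The theorem of Konyagin and Temlyakov remains valid in this range (see [1]). ∎

*Remark.* The passage to a subsystem is needed. Let $s_N\approx N^{n-1}$ be the number of shapes with $|k|=N$. There are $2^Ns_N$ rectangles of these shapes, but the sum of the corresponding $e_R$ has norm only $2^Ns_N^{1/2}$. For $p<1$ the proof breaks down at the averaging operator $Q$.

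## 3. Decompositions of $H_1$ and $BMO$

We say that the identity of $X$ *factors through* an operator $T$ if $BTA=I_X$ for some operators $A$ and $B$. In the next proposition the block basis is chosen at random. Random signs were used for almost diagonalization by Lechner [13], and random Haar systems were used to stabilize two-parameter multipliers by Lechner, Motakis, Müller and Schlumprecht [14].

**Proposition 3.1.** *Let $T$ be an operator on $H$. One of $T$ and $I-T$, call it $T_0$, has the following property. For every finite-dimensional $F\subset H^*$ and every $\delta>0$ there are contractions $A:H(C)\to H$ and $B:H\to H(C)$ such that:*

*(i) $BT_0A=D+E$, where $D$ is diagonal with entries of modulus at least $1/4$, and $\|E\|\le1/8$;*

*(ii) each $Ae_R$ is a finite combination of basis vectors, and each $B^*e_R^*$ is a finite combination of coefficient functionals;*

*(iii) $\|A^*g\|\le\delta\|g\|$ for $g\in F$.*

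*Proof.* For a shape $l$ put
$$d_l=\sum_{K\text{ of shape }l}\langle Te_K,e_K^*\rangle\chi_K.$$
Then $\|d_l\|_\infty\le\|T\|$. We identify the shapes in $C$ with the $n$-element subsets of $\mathbf N$. Replacing $T$ by $I-T$ changes $d_l$ into $1-d_l$. By Ramsey's theorem we may therefore assume that there is an infinite $M_0\subset\mathbf N$ with
$$\Big|\int d_l\Big|\ge\tfrac12\qquad(l\subset M_0,\ \#l=n).\tag{3.1}$$
This choice does not depend on $F$ or $\delta$. We show that $T_0=T$ then works.

Let $g_1,\dots,g_q$ be an Auerbach basis of $F$, and put
$$c=\max(\|T\|,q/\delta),\qquad \eta_m=2^{-m-4}4^{-n(m+1)}.$$

*Choice of the scales.* Starting from $\sigma(0)=0$, we choose integers $\sigma(1)<\sigma(2)<\cdots$ and infinite sets $M_0\supset M_1\supset\cdots$. At step $m$, take $\sigma(m)\in M_{m-1}$ so large that
$$2c^2\,2^{m-\sigma(m)}\le\eta_m^3,\tag{3.2}$$
and that
$$\sum_{K'\text{ of shape }l}|\langle Te_K,e^*_{K'}\rangle|=\|P_{\{l\}}Te_K\|\le\eta_m\tag{3.3}$$
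whenever $l_1\ge\sigma(m)$ and all entries of the shape of $K$ are at most $\sigma(m-1)$. This is possible because there are only finitely many such $K$.

Let $\mathbf E_m$ be the conditional expectation with respect to $\mathcal F_{(\sigma(m),\dots,\sigma(m))}$. The functions $\mathbf E_md_l$ form a bounded set in a finite-dimensional space. They can thus be divided into finitely many classes of diameter at most $\eta_m$ in the supremum norm.

Finitely many applications of Ramsey's theorem give an infinite $M_m\subset M_{m-1}$, with $\min M_m>\sigma(m)$, which has the following property. For each $u\subset\{\sigma(1),\dots,\sigma(m)\}$ with $\#u\le n$, all the functions
$$\mathbf E_md_{u\cup v},\qquad v\subset M_m,\quad \#v=n-\#u,$$
lie in one class. This completes step $m$.

For $k\in C$ put $l(k)=(\sigma(k_1),\dots,\sigma(k_n))$. Since $\sigma(j)\in M_m$ for $j>m$, every $l(k)$ has the form $u\cup v$ above. Hence there is a set $\mathcal N_m$ of at most $2^m$ functions, each bounded by $c$, such that every $\mathbf E_md_{l(k)}$, $k\in C$, is uniformly within $\eta_m$ of a member of $\mathcal N_m$.

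We shall apply Lemma 2.2 with $\Gamma=C$, this map $l$, and $\sigma_1=\dots=\sigma_n=\sigma$.

*Choice of $\pi$.* Let all the values of all the functions $\theta_{ij}$ be independent random signs. For a finite nonempty set $\alpha\subset\{1,\dots,n\}\times\mathbf N$, write $w_\alpha(t)=\prod_{(i,j)\in\alpha}t_{ij}$. Call the largest $j$ occurring in $\alpha$ its *height*. There are at most $2^{nm}$ sets of height $m$.

Let $\alpha$ have height $m$, with $(i,m)\in\alpha$, and let $\varphi\in\mathcal N_m$. Condition on all the functions $\theta_{i'j}$ other than $\theta_{im}$. Then $\int\varphi\cdot(w_\alpha\circ\pi)$ is a linear combination of the $2^{\sigma(m)-1}$ values of $\theta_{im}$, with coefficients of modulus at most $c\,2^{1-\sigma(m)}$. Its second moment is therefore at most $c^22^{1-\sigma(m)}$. By Chebyshev's inequality and (3.2),
$$\mathbf P\Big(\Big|\int\varphi\cdot(w_\alpha\circ\pi)\Big|>\eta_m\Big)\le2^{-m}\eta_m.$$
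The sum of these probabilities over $m$, $\alpha$ and $\varphi$ is at most $\sum_m2^{nm}\eta_m<1$. Fix the $\theta_{ij}$ so that none of these events occurs.

If $\alpha$ has height $m$, then $\mathbf E_m(w_\alpha\circ\pi)=w_\alpha\circ\pi$. By the choice of $\mathcal N_m$,
$$\Big|\int d_{l(k)}\cdot(w_\alpha\circ\pi)\Big|\le2\eta_m\qquad(k\in C).$$
For a rectangle $R$ of shape $k\in C$ define
$$\mu_R=\frac1{|R|}\int_{\pi^{-1}R}d_{l(k)}.$$
We have $|R|^{-1}\chi_R=\prod_i\prod_{j\le k_i}(1\pm t_{ij})$, with signs determined by $R$. Expanding the product gives
$$\Big|\mu_R-\int d_{l(k)}\Big|\le\sum_m2^{nm}\cdot2\eta_m\le\tfrac14.$$
By (3.1), $|\mu_R|\ge1/4$. Let $D$ be the diagonal operator with entries $\mu_R$.

*Choice of the signs.* Let $J$ and $Q$ be given by Lemma 2.2. Let $Ue_K=\varepsilon_Ke_K$, where the $\varepsilon_K$ are independent random signs, and put $A=UJ$ and $B=QU$.

For $R$ of shape $k\in C$, let $\mathcal B_R$ be the set of rectangles of shape $l(k)$ contained in $\pi^{-1}R$. These sets are pairwise disjoint, and
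$$N_R=\#\mathcal B_R=2^{|l(k)|-|k|}\ge2^{\sigma(k_1)-k_1}.$$
The definitions of $J$ and $Q$ give
$$Ae_R=\frac1{N_R}\sum_{K\in\mathcal B_R}\varepsilon_Ke_K,\qquad B^*e_R^*=\sum_{K\in\mathcal B_R}\varepsilon_Ke_K^*,$$
which proves (ii).

In the expansion of $\langle BTAe_R,e_{R'}^*\rangle$, terms with $K=K'$ occur only when $R=R'$, and their sum is then $\mu_R$. So $E=BTA-D$ has the matrix
$$\rho(R,R')=\frac1{N_R}\sum_{\substack{K\in\mathcal B_R,\ K'\in\mathcal B_{R'}\\K\ne K'}}\varepsilon_K\varepsilon_{K'}\langle Te_K,e^*_{K'}\rangle.$$
Let $k,k'$ be the shapes of $R,R'$, and let $m=\max(k_1,k_1')$. If $k_1<m$, then (3.3) gives $|\rho(R,R')|\le\eta_m$. If $k_1=m$, we use orthogonality and the bound $\sum_{K'\in\mathcal B_{R'}}|\langle Te_K,e_{K'}^*\rangle|\le c$ to obtain
$$\mathbf E|\rho(R,R')|^2\le\frac2{N_R^2}\sum_{K\in\mathcal B_R}\sum_{K'\in\mathcal B_{R'}}|\langle Te_K,e_{K'}^*\rangle|^2\le\frac{2c^2}{N_R}\le\eta_m^2.$$
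Thus $\mathbf E|\rho(R,R')|\le\eta_m$ in both cases. Similarly,
$$\delta^{-1}\sum_{s=1}^q\mathbf E|\langle Ae_R,g_s\rangle|\le cN_R^{-1/2}\le\eta_{k_1}.$$

Fewer than $2^{n(m+1)}$ rectangles have a shape $k\in C$ with $k_1\le m$. Consequently
$$\mathbf E\Big(\sum_{R,R'}|\rho(R,R')|+\delta^{-1}\sum_{s,R}|\langle Ae_R,g_s\rangle|\Big)\le\sum_m2\cdot4^{n(m+1)}\eta_m=\tfrac18.$$
Choose signs for which the quantity in parentheses is at most $1/8$. Then $\|E\|\le1/8$ and $\sum_s\|A^*g_s\|\le\delta$. These inequalities give (i) and (iii). ∎

**Theorem 3.2.** *For every $n$ and every operator $T$ on $H_1(\mathbf T^n)$, the identity factors through $T$ or through $I-T$. The space $H_1(\mathbf T^n)$ is primary.*

*Proof.* We work in $H$. In Proposition 3.1 we have $\|D^{-1}E\|\le1/2$, so $BT_0A$ is invertible. Since $H(C)\sim H$, the identity of $H$ factors through $T_0$. If $T$ is a projection, the range $Y$ of $T_0$ then satisfies $Y\prec H\prec Y$. By Lemma 2.1, $Y\sim H$. ∎

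We write $BMO(\mathbf T^n)$ for the dual of $H_1(\mathbf T^n)$. It is isomorphic to the dyadic product $BMO$ space $H^*$. Operators on it need not be adjoints, so a further argument is required. We use Bourgain's localization method [5], as was done in [18] and [15].

**Theorem 3.3.** *For every $n$ and every operator $T$ on $BMO(\mathbf T^n)$, the identity factors through $T$ or through $I-T$. The space $BMO(\mathbf T^n)$ is primary.*

*Proof.* By Lemma 2.1 we may work in $X=\ell_\infty(H^*)$. Put
$$C_j=\{k\in C:k_1\le n+j\},\qquad Z_j=H(C_j)^*,\qquad Z=\Big(\sum_jZ_j\Big)_{\ell_\infty}.$$
The map $g\mapsto(g|_{H(C_j)})_j$ from $H(C)^*$ to $Z$ has a left inverse: send $(z_j)$ to the weak-star limit of $z_j\circ P_{C_j}$ along a free ultrafilter. Thus $X\sim H(C)^*\prec Z$, and it suffices to factor the identity of $Z$.

First let $V$ be an operator on $H^*$. For $f\in H$, all finite partial sums of $\sum_R\langle f,Ve_R^*\rangle e_R$ have norm at most $\|V\|\|f\|$. By monotone convergence this series defines an element $V^\flat f$ of $H$. The operator $V^\flat$ satisfies $\langle V^\flat f,g\rangle=\langle f,Vg\rangle$ for every finite combination $g$ of the $e_R^*$. Also $(I-V)^\flat=I-V^\flat$.

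Call $V$ *good* if $V^\flat$ has the property of $T_0$ in Proposition 3.1. At least one of $V$ and $I-V$ is good. We claim that if $V$ is good, then for every $j$, every finite-dimensional $F\subset H^*$ and every $\delta>0$, there are operators $a:Z_j\to H^*$ and $b:H^*\to Z_j$ with
$$bVa=I,\qquad\|a\|\le1,\qquad\|b\|\le8,\qquad\|b|_F\|\le8\delta.\tag{3.4}$$
To see this, take $A$ and $B$ from the proposition, and put $A_j=A|_{H(C_j)}$ and $B_j=P_{C_j}B$. By (i), the operator $G=B_jV^\flat A_j$ on $H(C_j)$ is invertible, with $\|G^{-1}\|\le8$. By (ii), $G^*=A_j^*VB_j^*$. So $a=B_j^*$ and $b=(G^*)^{-1}A_j^*$ satisfy (3.4).

Now let $T$ act on $X$, and let $\iota_r$ and $p_r$ be the coordinate injections and projections of $X$. After replacing $T$ by $I-T$ if necessary, we may assume that $p_rT\iota_r$ is good for all $r$ in an infinite set $L_0$.

We proceed by induction. At step $j$ choose $r_j\in L_{j-1}$ and put
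$$F_j=p_{r_j}T\Big(\sum_{i<j}\iota_{r_i}a_i(Z_i)\Big).$$
This space is finite-dimensional. Choose $a_j,b_j$ as in (3.4) for $V=p_{r_j}T\iota_{r_j}$, with $\|b_j|_{F_j}\|\le(4\|T\|)^{-1}$. Then choose an infinite $L_j\subset L_{j-1}$, with $\min L_j>r_j$, such that
$$\|b_jp_{r_j}Tx\|\le\tfrac14\|x\|\qquad\text{whenever $x$ is supported in }L_j.$$
To find $L_j$, split $\{r\in L_{j-1}:r>r_j\}$ into infinitely many infinite sets. For any $\phi\in X^*$, the norms of its restrictions to the corresponding subspaces have sum at most $\|\phi\|$, and so tend to zero. Since $b_jp_{r_j}T$ has finite rank, one of these sets will do.

Define $a:Z\to X$ by placing $a_jz_j$ in position $r_j$ and zero elsewhere. Define $b:X\to Z$ by $bx=(b_jp_{r_j}x)_j$. If $\|z\|\le1$, then for each $j$ we can write
$$az=x'+\iota_{r_j}a_jz_j+x'',$$
where $\|x'\|,\|x''\|\le1$, $p_{r_j}Tx'\in F_j$, and $x''$ is supported in $L_j$. Hence $\|(bTaz)_j-z_j\|\le1/2$. It follows that $bTa$ is invertible, which gives the factorization. Finally $X\sim\ell_\infty(X)$, so the decomposition method shows that $X$ is primary. ∎

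## 4. Hilbert-valued Hardy spaces

We need the following known result. For $n=1$ it is due to Bourgain [3]. The general case is Theorem 3.2 of Kalton and Wojtaszczyk [10], who obtain it by modifying the argument of [4]. It is used only in Corollary 4.4.

**Theorem 4.1.** *For every $n$, the space $H(\ell_2)$ is not isomorphic to a complemented subspace of $H$.*

Let $Y$ be a complemented subspace of $H(\ell_2)$ with a normalized unconditional basis $(x_j)_{j\geq1}$. Composing the coefficient functionals with a projection onto $Y$, we obtain $x_j^*\in H(\ell_2)^*$ and a constant $\kappa$ such that
$$\Big\|\sum_j\gamma_j\langle f,x_j^*\rangle x_j\Big\|\le\kappa\|f\|\qquad(f\in H(\ell_2),\ |\gamma_j|\le1).\tag{4.1}$$
In particular $\|x_j^*\|\le\kappa$.

**Lemma 4.2.** *Let $V$ be an operator from a Hilbert space into $H(\ell_2)$. If $\|V^*x_j^*\|\ge\delta>0$ for all $j$ in an infinite set $L$, then $(x_j)_{j\in L}$ is equivalent to the unit vector basis of $\ell_2$.*

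*Proof.* The lower estimate follows from cotype two and unconditionality. For the upper estimate, let $x=\sum_{j\in L_0}a_jx_j$ with $L_0\subset L$ finite. Choose a norming functional $x^*$ for $x$, and put $b_j=\langle x_j,x^*\rangle$. By (4.1), $\|\sum_{j\in L_0}\pm b_jx_j^*\|\le\kappa$ for all signs. Applying $V^*$ and averaging the squared norms gives $\delta^2\sum_{j\in L_0}|b_j|^2\le\kappa^2\|V\|^2$. Hence
$$\|x\|=\sum_{j\in L_0}a_jb_j\le\kappa\delta^{-1}\|V\|\Big(\sum_{j\in L_0}|a_j|^2\Big)^{1/2}.\qquad∎$$

The proof of part (a) below follows ideas of Kadec and Pełczyński [9] and of Kwapień and Pełczyński [12]. In part (b) we factor an invertible diagonal operator by means of square functions, as in the proof of Theorem 2.3 of [10].

**Theorem 4.3.** *Let $Y$ and $(x_j)$ be as above.*

*(a) If no subsequence of $(x_j)$ is equivalent to the unit vector basis of $\ell_1$, then $Y\sim\ell_2$.*

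*(b) If no subsequence of $(x_j)$ is equivalent to the unit vector basis of $\ell_2$, then $Y\prec H$.*

*Proof.* (a) Suppose first that the functions $Sx_j$ are not uniformly integrable. Then, along a subsequence, there are disjoint sets $\Omega_j$ and $\delta>0$ with $\int_{\Omega_j}Sx_j\ge\delta$. For finite sums over this subsequence, (2.1) and (4.1) give
$$\delta\sum|a_j|\le\int\Big(\sum|a_j|^2(Sx_j)^2\Big)^{1/2}\le2\kappa\Big\|\sum a_jx_j\Big\|.$$
This contradicts the hypothesis. So the $Sx_j$ are uniformly integrable.

For $\lambda>0$ put $G_j=\{Sx_j>\lambda\}$. Let $\widetilde G_j$ be the union of the rectangles $R$ with $|R\cap G_j|>|R|/2$. By Doob's inequality in each variable, the maximal operator over rectangles has norm at most $2^n$ on $L_2(\Omega)$. Thus
$$|\widetilde G_j|\le4^{n+1}|G_j|\le4^{n+1}/\lambda.$$
Write $x_j=y_j+z_j$, where $y_j$ is the part of the expansion of $x_j$ that corresponds to these rectangles. Then $Sy_j\le\chi_{\widetilde G_j}Sx_j$. By uniform integrability we can fix $\lambda$ so that $\|y_j\|\le(2\kappa)^{-1}$ for all $j$.

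The remaining rectangles satisfy $|R|\le2|R\setminus G_j|$, and therefore
$$\int(Sz_j)^2\le2\int_{\Omega\setminus G_j}(Sz_j)^2\le2\lambda^2.$$
Let $V$ be the inclusion of the Hilbert space $\{f:Sf\in L_2\}$ into $H(\ell_2)$. Then
$$\tfrac12\le|\langle z_j,x_j^*\rangle|\le\sqrt2\,\lambda\|V^*x_j^*\|$$
for all $j$, and Lemma 4.2 gives $Y\sim\ell_2$.

(b) Let $P_N$ be the coordinate projection of $H(\ell_2)$ corresponding to the pairs $(k,\nu)$ with $|k|<N$, so that $P_0=0$. Its range involves only finitely many rectangles, and is therefore isomorphic to a Hilbert space. By Lemma 4.2 and the hypothesis, $\lim_j\|P_N^*x_j^*\|=0$ for each $N$.

We can thus choose integers $N_j\ge0$ tending to infinity with $\|P_{N_j}^*x_j^*\|\le1/4$. Then $|\langle x_j-P_{N_j}x_j,x_j^*\rangle|\ge3/4$. So there are finite sets $\Gamma_j\subset\{(k,\nu):|k|\ge N_j\}$ for which
$$c_j=\langle P_{\Gamma_j}x_j,x_j^*\rangle\quad\text{satisfies}\quad\tfrac12\le|c_j|\le\kappa.$$
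Identify $\mathbf N^2$ with $\mathbf N$ and put
$$\Gamma=\{(k,(\nu,j)):(k,\nu)\in\Gamma_j,\ j\geq1\}.$$
Since $N_j\to\infty$, this set is locally finite. An element of $H(\Gamma)$ is a sequence $(f^j)$ with $f^j\in H(\Gamma_j)$, and its norm is $\int(\sum_j(Sf^j)^2)^{1/2}$. On finite sums define
$$A\Big(\sum_ja_jx_j\Big)=(a_jP_{\Gamma_j}x_j)_j,\qquad B((f^j))=\sum_j\langle f^j,x_j^*\rangle x_j.$$
By (2.1) and (4.1), $A$ extends to an operator from $Y$ to $H(\Gamma)$ of norm at most $2\kappa$. Moreover,
$$B((f^j))=\mathbf E\sum_j\varepsilon_j\Big\langle\sum_i\varepsilon_if^i,x_j^*\Big\rangle x_j,$$
so the same two inequalities give $\|B\|\le\kappa$. Finally $BAx_j=c_jx_j$, and hence $BA$ is invertible. Thus $Y\prec H(\Gamma)$, and Proposition 2.4(a) completes the proof. ∎

**Corollary 4.4.** *Every normalized unconditional basis of $H_1(\mathbf T^n,\ell_2)$ has one subsequence equivalent to the unit vector basis of $\ell_1$ and another equivalent to that of $\ell_2$. In particular, $H_1(\mathbf T^n,\ell_2)$ has no greedy basis.*

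*Proof.* The space contains $\ell_1$, so it is not isomorphic to $\ell_2$. The first assertion now follows from Theorems 4.1 and 4.3. Sums of $m$ vectors from the two subsequences have norms of order $m$ and $\sqrt m$, respectively, so the basis is not democratic. ∎

Unlike the existence of a greedy basis, the factorization property does carry over from the scalar case.

**Theorem 4.5.** *For every $n$ and every operator $T$ on $H_1(\mathbf T^n,\ell_2)$, the identity factors through $T$ or through $I-T$. The space $H_1(\mathbf T^n,\ell_2)$ is primary.*

*Proof.* We work in $H(\ell_2)$. Let $u_\nu:H\to H(\ell_2)$ and $v_\nu:H(\ell_2)\to H$ be the coordinate maps. Choose an infinite $L\subset\mathbf N$ along which every matrix entry of $v_\nu Tu_\nu$ converges. By Fatou's lemma the limit is the matrix of an operator $T_\infty$ on $H$.

After replacing $T$ by $I-T$ if necessary, we can take $A$ and $B$ as in Proposition 3.1 with $T_0=T_\infty$. By (i) and (ii) of that proposition,
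$$\lim_{\nu\in L}|\langle Tu_\nu Ae_R,\ v_\nu^*B^*e_R^*\rangle|\ge\tfrac18$$
for each $R$ with shape in $C$. For fixed $R$, the sequence $(u_\nu Ae_R)_\nu$ is equivalent to the unit vector basis of $\ell_2$, and so is weakly null. The sequence $(v_\nu^*B^*e_R^*)_\nu$ is weak-star null.

Enumerate the pairs $\alpha=(R,j)$, where $R$ has shape in $C$ and $j\in\mathbf N$. By the preceding observations we can successively choose distinct $\nu(\alpha)\in L$ so that
$$y_\alpha=u_{\nu(\alpha)}Ae_R,\qquad y_\alpha^*=v_{\nu(\alpha)}^*B^*e_R^*$$
satisfy
$$|\langle Ty_\alpha,y_\alpha^*\rangle|\ge\tfrac1{10},\qquad\sum_{\alpha\ne\beta}|\langle Ty_\alpha,y_\beta^*\rangle|\le\tfrac1{20}.$$

The map $\Theta e_{R,j}=e_{R,\nu(R,j)}$ preserves the square function. It is therefore an isometry of $H(C\times\mathbf N)$ onto a coordinate subspace. Let $\Theta'$ be the projection onto that subspace followed by $\Theta^{-1}$. Let $\widetilde A$ and $\widetilde B$ be the coordinatewise extensions of $A$ and $B$, which are bounded by (2.1).

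The operator $\Theta'\widetilde BT\widetilde A\Theta$ has the matrix $(\langle Ty_\alpha,y_\beta^*\rangle)$, and so is invertible. By Proposition 2.4(b) and (2.1), $H(C\times\mathbf N)\sim H(\ell_2)$. This proves the factorization, and Lemma 2.1 shows that the space is primary. ∎

*Remark.* The tent space $T^1$ over $\mathbf R$ is isomorphic to $H_1(\mathbf T,\ell_2)$ by Theorem 4.1 of [10]. It is therefore primary, and it has an unconditional basis but no greedy basis.
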